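\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\MM}{\mathbb M^{3\times3}}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\bF}{\bar F}
\newcommand{\bv}{\bar v}
\newcommand{\bt}{\bar\theta}
\newcommand{\bn}{\bar\eta}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\del}{\partial}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
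\allowdisplaybreaks

\begin{document}

\title[Vanishing dissipation in polyconvex thermoviscoelasticity]{Sharp rates for the vanishing dissipation limit of polyconvex thermoviscoelasticity with singular energies and contact discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of three-dimensional thermoviscoelasticity converge to shock-free solutions of adiabatic thermoelasticity as the viscosity $\mu$ and the heat conductivity $k$ tend to zero. The limit has a Lipschitz velocity, but its strain and temperature need only be bounded, so it may contain curved contact discontinuities. The free energy is polyconvex along the limit, with a continuous multiplier, and may blow up as $\det F\to0$. The viscosity may be frame-indifferent. For a limit with $s\in(0,2]$ spatial derivatives in $L^2$, the relative entropy is of order $\mu^2+k^s$, and we prove matching lower bounds. In particular the rate is $\mu^2+k^2$ for smooth solutions and $\mu^2+\sqrt k$ for contact discontinuities. Two examples show that neither the continuity of the multiplier nor the growth bound on the stress can be dropped.
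\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic-parabolic system
\[
\del_tA(U)+\del_\alpha f_\alpha(U)=\varepsilon\,\del_\alpha\big(B_{\alpha\beta}(U)\del_\beta U\big)
\]
with a convex entropy can be compared with its hyperbolic limit by the relative entropy method of Dafermos \cite{Daf79} and DiPerna \cite{DiP}; see \cite{CT} for a general theory. In its usual form the method requires a Lipschitz limit and a flux dominated by the entropy, and it bounds the relative entropy by $O(\varepsilon)$. For thermoelastic solids both requirements exclude basic examples, and the bound is not optimal. The purpose of this article is to relax the requirements and to find the exact rate.

In Lagrangian coordinates, a motion $y$ with $F=\nabla y$, $v=\del_ty$ and temperature $\theta>0$ obeys
\begin{equation}\label{sys}
\begin{aligned}
\del_tF&=\nabla v,\\
\del_tv&=\dv(\Sigma+Z),\\
\del_t\big(\tfrac12|v|^2+e\big)&=\dv\big((\Sigma+Z)^Tv+q\big).
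\end{aligned}
\end{equation}
A free energy $\psi(F,\theta)$ determines the elastic stress, the entropy and the internal energy through
\[
\Sigma=\psi_F,\qquad \eta=-\psi_\theta,\qquad e=\psi+\theta\eta .
\]
We take the viscous stress and the heat flux in the form
\begin{equation}\label{diss}
Z=\mu\,\Gamma'(F)^T\DD(F,\theta)\,\del_t\Gamma(F),\qquad q=k\,\KK(F,\theta)\nabla\theta,\qquad \mu,k\in[0,1].
\end{equation}
The tensors $\DD,\KK$ are symmetric and positive semidefinite. The strain $\Gamma(F)$ is either $F$ or $F^TF$, and the second choice accommodates frame-indifferent viscosities. For $\mu=k=0$, \eqref{sys} is the system of adiabatic thermoelasticity.

Christoforou, Galanopoulou and Tzavaras \cite[Theorem 4.1]{CGT} justified the limit $\mu,k\to0$ for polyconvex $\psi$. They used an augmented symmetrizable system, following the isothermal theory of \cite{Qin,DST,LT}. Their theorem compares a strong solution of \eqref{sys}, with $Z$ a scalar multiple of $\nabla v$, to a smooth limit, and it yields the rate $\mu+k$. The energy must have polynomial growth of order $p\ge4$. This excludes neo-Hookean materials and all energies that blow up as $\det F\to0$. Weak-strong uniqueness was later extended to measure-valued solutions \cite{CGT19} and to quasiconvex energies \cite{KS,GKV}, still under polynomial growth and for Lipschitz strong solutions.

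Discontinuous limits have been studied in gas dynamics. Serre and Vasseur \cite{SV} showed that the relative entropy, weighted by the temperature, controls a one-dimensional contact discontinuity. Vasseur and Wang \cite{VW} obtained the corresponding dissipation limit with rate $\sqrt k$. For entropy waves in several dimensions see \cite{KVW,FLV}. For thermoelastic contact discontinuities, Chen, Secchi and Wang \cite{CSW} proved linear stability under a condition on the background state.

Here we treat limits $(\bF,\bv,\bt)$ in which only $\bv$ is Lipschitz. We measure the error by
\begin{equation}\label{defJ}
J=|v-\bv|^2+E(F,\theta)\min\big\{1,|F-\bF|^2+|\theta-\bt|^2\big\},\qquad \cJ(t)=\int_{\T}J\,dx,
\end{equation}
where $E=e-\eta+\mathrm{const}\ge1$. Under the hypotheses of \cite{CGT}, $J$ is equivalent to the relative entropy used there. We write $\cJ_0$ for the value of $\cJ$ on the initial data, and $\cJ_*=\max\{\cJ_0,\esssup_{(0,T)}\cJ\}$. Our main estimate, Theorem \ref{main}, is
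\begin{equation}\label{intro-est}
\cJ_*\le C\big(\cJ_0+\mu^2+\omega(k)^2\big),\qquad
\omega(k):=\big\|(1-e^{k\Delta})(\bF,\bt,\del_t\bt)\big\|_{L^2(\T\times(0,T))}.
\end{equation}
It holds for all weak solutions of \eqref{sys}, and it covers singular neo-Hookean and Mooney--Rivlin energies with frame-indifferent viscosity. Theorem \ref{lower} gives lower bounds, again for all weak solutions. When $\cJ_0=0$ and $\Gamma(\bF)$ is not constant in time, the two theorems give
\[
\cJ_*\asymp
\begin{cases}
\mu^2+k^2&\text{for smooth limits with }\nabla\bt\not\equiv0,\\
\mu^2+k^s&\text{for continuous limits of exact regularity }s\in(0,2),\\
\mu^2+\sqrt k&\text{for contact discontinuities.}
\end{cases}
\]
The stability hypothesis, (P) below, holds for strongly polyconvex energies whenever the limit is continuous or has small jumps. One would like to allow arbitrary jumps for every such energy, but we show that \eqref{intro-est} is then false. We do not treat shocks. As in \cite{CGT}, we do not address the existence of solutions to \eqref{sys}.

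The proof rests on three devices. First, we test the momentum equation in the deformed configuration, as Ball \cite{Ball} does in statics. The test field is built from a Lipschitz truncation \cite{AF} of $y-\bar y$, so no second derivatives of $\bv$ are needed. Second, polyconvexity enters through a G\aa rding inequality, in the spirit of \cite{Daf86,KS}, and not through transport identities for the minors. Third, we integrate the viscous consistency error by parts in time, which avoids any Korn inequality for $F^TF$.

The article is organized in the following way. Section \ref{sec2} lists the hypotheses and gives examples. Section \ref{sec3} derives the relative entropy inequality. The upper bounds are proved in Section \ref{sec4} and the lower bounds in Section \ref{sec5}. Section \ref{sec6} contains the two counterexamples, and Appendix \ref{app} collects elementary estimates.

\section{The constitutive framework and the classes of solutions}\label{sec2}

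Let $\T=\R^3/\mathbb Z^3$ and $Q_\tau=\T\times(0,\tau)$. We fix a matrix $A$ and consider motions for which $y-Ax$ is periodic. We work in either of two settings.
\begin{itemize}
\item In the \emph{material setting}, $\cO=\MM$ and $Y(x,t)=x$, so $\nabla Y=\mathrm{Id}$.
\item In the \emph{spatial setting}, $\cO=\{\det F>0\}$ and $Y=y$, so $\nabla Y=F$.
\end{itemize}
Let $M(F)$ stand either for $(\cof F,\det F)$ or for $\det F$ alone, and put
\[
M(F|\bF)=M(F)-M(\bF)-M'(\bF)(F-\bF).
\]
Our first hypothesis is:
\begin{itemize}
\item[(H1)] $\psi\in C^3(\cO\times(0,\infty))$, $\psi_{\theta\theta}<0$, and $\inf_F\psi(F,\theta)>-\infty$ for each $\theta$.
\end{itemize}
By concavity $e-\eta\ge\psi(F,1)$, so a constant can be added to make $E=e-\eta+\mathrm{const}\ge1$. The growth conditions are:
\begin{itemize}
\item[(H2)] $|F|^2\le CE$, and $|M(F)|\le\delta E+C_\delta$ for every $\delta>0$.
\item[(H3)] $|\Sigma\,\nabla Y^T|\le CE$.
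\item[(H4)] $|\KK|\le CE$, and $\theta\,\DD\xi:\xi\le CE|L|^2$ whenever $\xi=\Gamma'(F)[L\nabla Y]$ with $L\in\MM$.
\end{itemize}
In the spatial setting (H3) is the thermal analogue of Ball's bound on the Kirchhoff stress \cite{Ball}. For the sharp rates we also ask that the dissipation be nondegenerate:
\begin{itemize}
\item[(H5)] $\DD$ and $\KK$ are $C^1$. For $F$ in a compact subset of $\cO$ we have $\DD\ge c\,\theta/E$, and for $\theta$ in a compact subset of $(0,\infty)$ we have $\KK\ge c/E$. Here $c>0$ depends on the subset.
\end{itemize}
When $\Gamma(F)=F^TF$, the tensor $\DD$ acts on symmetric matrices. The viscous and thermal entropy productions are
\[
\sigma_v=\frac\mu\theta\,\DD\,\del_t\Gamma(F):\del_t\Gamma(F),\qquad
\sigma_h=k\,\KK\nabla\log\theta\cdot\nabla\log\theta .
\]
By (H4) and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|Z\,\nabla Y^T|\le C(\mu E\sigma_v)^{1/2},\qquad |k\KK\nabla\log\theta|\le C(kE\sigma_h)^{1/2}.
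\end{equation}

We use a weak formulation based on the entropy inequality and the total energy, of the kind used for fluids in \cite{FN}.

\begin{definition}\label{weak}
Let $y_0-Ax\in H^1(\T)$, $v_0\in L^2$ and $E(\nabla y_0,\theta_0)\in L^1$. A \emph{weak solution} of \eqref{sys} is a pair $(y,\theta)$ with the following properties.
\begin{enumerate}
\item $y-Ax\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$, $y(0)=y_0$, $(F,\theta)\in\cO\times(0,\infty)$ a.e., $E\in L^\infty(0,T;L^1)$, and $\cof F(t)\in L^{3/2}(\T)$ for a.e.\ $t$.
\item If $\mu>0$, then $\Gamma(F)\in W^{1,1}(0,T;L^1)$ with initial value $\Gamma(\nabla y_0)$. If $k>0$, then $\log\theta\in L^1(0,T;W^{1,1})$. Moreover $\sigma_v,\sigma_h\in L^1(Q_T)$.
\item For a.e.\ $\tau\in(0,T)$,
\begin{gather}
\Big[\int v\cdot\varphi(Y,t)\Big]_0^\tau=\iint_{Q_\tau}v\cdot\del_t[\varphi(Y,t)]-(\Sigma+Z):\nabla[\varphi(Y,t)],\label{mom}\\
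\Big[\int\tfrac12|v|^2+e\Big]_0^\tau\le0,\label{en}\\
\Big[\int\eta\,\Theta\Big]_0^\tau\ge\iint_{Q_\tau}\eta\,\del_t\Theta-k\KK\nabla\log\theta\cdot\nabla\Theta+\Theta(\sigma_v+\sigma_h)\label{ent}
\end{gather}
for all periodic Lipschitz $\Theta\ge0$ and all smooth vector fields $\varphi$ that are $\mathbb Z^3$-periodic in the material setting and $A\mathbb Z^3$-periodic in the spatial setting.
\end{enumerate}
\end{definition}

The integrals converge by (H3), \eqref{CS} and Lemma \ref{A1}. The condition on $\cof F$ excludes cavitation, and no bound on its norm is used. Classical solutions are weak solutions.

\begin{definition}\label{sf}
A \emph{shock-free solution} of adiabatic thermoelasticity on $[0,T]$ is a pair $(\bar y,\bt)$ such that $\bv=\del_t\bar y$ is Lipschitz, $(\bF,\bt)$ takes values in a compact set $K\subset\cO\times(0,\infty)$, and
\begin{equation}\label{lim}
\del_t\bv=\dv\bS,\qquad \del_t\bn=0
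\end{equation}
in distributions. In the spatial setting we also require that $\bar y(\cdot,t)$ be a bi-Lipschitz homeomorphism of $\R^3$, uniformly in $t$.
\end{definition}

Bars denote evaluation at $(\bF,\bt)$. The last requirement is automatic for continuous $\bF$, by Hadamard's global inverse function theorem. Since $\del_t\bF=\nabla\bv$ and $(F,\theta)\mapsto(F,\eta)$ is a diffeomorphism onto its image, $\bF$ and $\bt$ are Lipschitz in $t$, uniformly in $x$. They need not be continuous in $x$. By \eqref{lim} the total energy is conserved.

Our stability hypothesis is polyconvexity along the limit, with a continuous multiplier:
\begin{itemize}
\item[(P)] There are $\lambda\in C(\overline{Q_T})$ and $c>0$ such that, for a.e.\ $(x,t)$ and all $F\in\cO$,
\begin{equation}\label{P}
\Psi:=\psi(F,\bt)-\bar\psi-\bS:(F-\bF)-\lambda\cdot M(F|\bF)\ge c|F-\bF|^2 .
\end{equation}
\end{itemize}
We call $\psi$ \emph{strongly polyconvex} if \eqref{P} holds at every state $(\bF,\bt)$, with a multiplier $\lambda_0(\bF,\bt)$ that depends continuously on the state and a locally uniform constant $c$.

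\begin{lemma}\label{small}
Let $\psi$ be strongly polyconvex and satisfy {\rm(H1), (H2)}. There is $\varepsilon_0=\varepsilon_0(\psi,K)>0$ such that {\rm(P)} holds whenever $\lambda_0(\bF,\bt)$ is within $\varepsilon_0$ of a continuous function in $L^\infty(Q_T)$.
\end{lemma}

\begin{proof}
Lemmas \ref{A1} and \ref{A2}, applied with $v=\bv$ and $\theta=\Theta=\bt$, give $|M(F|\bF)|\le C\Psi$ for the multiplier $\lambda_0$, where $C=C(\psi,K)$. Take $\varepsilon_0=1/(2C)$.
\end{proof}

\begin{remark}\label{examples}
1. The free energies of \cite[Theorem 4.1]{CGT} are strongly polyconvex and satisfy (H1)--(H3) in the material setting. The multiplier $\lambda_0$ is the derivative of their extended free energy with respect to $(\cof F,\det F)$. Their hypothesis on the viscosity and the conductivity gives (H4) with $\Gamma(F)=F$.

2. In the spatial setting, let $a,c_v,\nu>0$ and $b,\beta\ge0$, and take
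\begin{gather*}
\psi=a|F|^2+b|\cof F|^2+(\det F)^2+(\det F)^{-\nu}-\beta\theta\log\det F-c_v\theta\log\theta,\\
Z=2\mu\,\mathrm{sym}(\nabla v\,F^{-1})F^{-T},\qquad q=k\nabla\theta .
\end{gather*}
Choose $M=\det$ if $b=0$ and $M=(\cof,\det)$ otherwise. Then $\psi$ is strongly polyconvex, and
\[
E\asymp1+|F|^2+b|\cof F|^2+(\det F)^2+(\det F)^{-\nu}+\theta+|\log\theta| .
\]
The viscosity has the form \eqref{diss} with $\Gamma=F^TF$ and $\DD\xi=\frac12\Gamma^{-1}\xi\Gamma^{-1}$. In (H4) this gives $\DD\xi:\xi=\frac12|L+L^T|^2$. Thus (H1)--(H5) hold.

3. For these materials, every bounded profile $\bt(x_3)\ge c>0$ belongs to a laminate at rest. Indeed, for $\bF=\mathrm{diag}(1,1,j)$ the equation $\bS_{33}=\mathrm{const}$ determines $j(x_3)>0$. Hypothesis (P) holds if the profile is close enough to a continuous one. If $\beta=0$, any smooth motion of the isothermal system, together with any bounded $\bt(x)\ge c>0$, is a shock-free solution satisfying (P).
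\end{remark}

\section{The relative entropy inequality}\label{sec3}

Assume (H1)--(H4). Fix a shock-free solution satisfying (P), and let $(y,\theta)$ be a weak solution. The constants $c,C>0$, and those implicit in $\lesssim$, may depend on $T$, on the constitutive hypotheses and on the shock-free solution. They never depend on $\mu$, $k$, $\tau$ or the weak solution.

Choose $r_1>0$ so that the matrices $F\in\cO$ with $|\Gamma(F)-\Gamma(F')|\le2r_1$ for some $(F',\theta')\in K$ form a compact set. Then choose $r\in(0,1)$ so that the closed $r$-neighborhood $K_r$ of $K$ lies in $\cO\times(0,\infty)$, and so that $|\Gamma(F)-\Gamma(F')|<r_1$ whenever $(F',\theta')\in K$ and $|F-F'|\le r$. Define
\[
N=\big\{(x,t):|(F,\theta)-(\bF,\bt)|\le r\big\}.
\]
The pointwise bounds of Lemma \ref{A1} are used throughout. In particular, $E\lesssim J$ outside $N$, and $E+|v|^2\lesssim1+J$ everywhere.

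Put $w=y-\bar y$ and
\[
X=X(\tau)=\cJ_0+\int_0^\tau\cJ\,dt,\qquad \Xi=X^{1/2}+\cJ(\tau)^{1/2}.
\]
After a translation of $y$, the function $w(0)$ has mean zero. Since $\del_tw=v-\bv$, Poincar\'e's inequality gives
\begin{equation}\label{wL2}
\|w(\tau)\|_2^2\lesssim X .
\end{equation}

The temperature $\bt$ is too rough to be used in \eqref{ent}. We replace it by $\Theta=P_k\bt$, where $P_k=e^{k\Delta}$. If $\bt$ takes values in $[\theta_-,\theta_+]$, so does $\Theta$. With $\omega=\omega(k)$ as in \eqref{intro-est}, Lemma \ref{A3} and the embedding $H^1(0,T;L^2)\subset C([0,T];L^2)$ give
\begin{equation}\label{Theta}
|\del_t\Theta|+\sqrt k\,|\nabla\Theta|\lesssim1,\qquad
\sup_t\|\Theta-\bt\|_2+k\|\nabla^2P_k(\bF,\bt)\|_{L^2(Q_T)}\lesssim\omega .
\end{equation}
The relative entropy is
\[
H_\Theta=\tfrac12|v-\bv|^2+e-\bar e-\bS:\nabla w-\Theta(\eta-\bn).
\]
By Lemma \ref{A1} and \eqref{Theta},
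\begin{equation}\label{Hup}
\Big|\int H_\Theta(t)\,dx\Big|\lesssim\cJ(t)+\omega\,\cJ(t)^{1/2}.
\end{equation}
Although $H_\Theta$ has no sign, its integral satisfies a G\aa rding inequality.

\begin{proposition}\label{garding}
For a.e.\ $\tau$,
\[
\int H_\Theta(\tau)\,dx\ge c\,\cJ(\tau)-C(X+\omega^2).
\]
\end{proposition}

\begin{proof}
Lemma \ref{A2} gives $H_\Theta-\lambda\cdot M(F|\bF)\ge cJ-C|\Theta-\bt|^2$. In view of \eqref{wL2} and \eqref{Theta}, it suffices to prove that, for every $\varepsilon>0$,
\begin{equation}\label{null}
\Big|\int\lambda\cdot M(F|\bF)\,dx\Big|\le\varepsilon\cJ+C_\varepsilon\|w\|_2^2 .
\end{equation}
Since $|M(F|\bF)|\lesssim J$, uniform approximation reduces this to smooth $\lambda=(\Lambda,\lambda_d)$, where $\Lambda=0$ if $M=\det$. Expanding the minors,
\[
\lambda\cdot M(F|\bF)=b:\cof\nabla w+\lambda_d\det\nabla w,\qquad b=\Lambda+\lambda_d\bF .
\]
The rows $b_i$ of $b$ are bounded. Their curls are bounded too, because $\bF$ is a gradient.

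Given $\delta>0$, choose a logarithmic cutoff $\zeta\in C_c^\infty(\{|z|<\delta\})$ with $0\le\zeta\le1$, $\zeta=1$ near $0$, and $|z||\nabla\zeta(z)|\le\delta$. The set where $\zeta(w)\ne1$ has measure at most $C_\delta\|w\|_2^2$. By (H2),
\[
\int(1-\zeta(w))\,|M(F|\bF)|\le C\delta\cJ+C_\delta\|w\|_2^2 .
\]

The $i$th row of $\cof\nabla w$ is $\nabla w_j\times\nabla w_l$, with $(i,j,l)$ cyclic. For $f,g\in H^1(\T)$ we have
\[
\int b_i\cdot(\nabla f\times\nabla g)=\int f\,\curl b_i\cdot\nabla g .
\]
Take $f=\zeta(w)w_j$ and $g=w_l$. Since $|\nabla f-\zeta(w)\nabla w_j|\le\delta|\nabla w|$, we obtain
\[
\Big|\int\zeta(w)\,b:\cof\nabla w\Big|\lesssim\delta\|\nabla w\|_2^2+\|w\|_2\|\nabla w\|_2 .
\]

For the determinant we use a theorem of M\"uller, Qi and Yan \cite{MQY}. It states that if $w\in H^1$, $\cof\nabla w\in L^{3/2}$, and $g\in C^1(\R^3;\R^3)$ has bounded gradient, then
\[
\dv\big((\cof\nabla w)^Tg(w)\big)=(\dv g)(w)\det\nabla w
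\]
in distributions. It applies here because $|\cof\nabla w|\lesssim|\cof F|+|F|+1$. For $g(z)=\zeta(z)z/3$ we have $|g|\le\delta$ and $|\dv g-\zeta|\le\delta$. Hence
\[
\Big|\int\zeta(w)\lambda_d\det\nabla w\Big|\lesssim\delta\int|\cof\nabla w|+|\det\nabla w|\lesssim\delta\cJ .
\]
Adding the three bounds and taking $\delta$ small proves \eqref{null}.
\end{proof}

In the spatial setting $\Sigma$ need not be integrable, and $\bv$ is not an admissible test function. The next lemma provides a substitute.

\begin{lemma}\label{trunc}
For a.e.\ $\tau$ there is a measurable set $G\subset Q_\tau\cap N$ such that, with $B=Q_\tau\setminus G$ and $\cS_B=\iint_B\sigma_v$,
\begin{gather}
\iint_BE+|v|^2\lesssim X,\label{bad}\\
\Big|\Big[\int v\cdot\bv\Big]_0^\tau-\iint_{Q_\tau}v\cdot\del_t\bv+\iint_G(\Sigma+Z):\nabla\bv\Big|\lesssim X^{1/2}\big(\Xi+\cS_B^{1/2}\big).\label{mom2}
\end{gather}
\end{lemma}

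\begin{proof}
In the material setting take $G=Q_\tau\cap N$, test \eqref{mom} with smooth approximations of $\bv$, and use (H3) and \eqref{CS} on $B$.

Consider the spatial setting. If $X\ge c_0$ for a fixed $c_0>0$, then $G=\emptyset$ works, because the left side of \eqref{mom2} is then $\lesssim1+\Xi$. So we may assume that $X$ is small.

\textbf{Step 1.} Extend $w$ to $\Omega=\T\times(-1,\tau)$ by $w(t)=w(0)$ for $t<0$. Then $\|\nabla_{x,t}w\|_{L^2(\Omega)}^2\lesssim X$. By Lipschitz truncation \cite{AF}, \cite[Section 6.6]{EG}, for each $\rho>0$ there is a $\rho$-Lipschitz map $\tilde w$ on $\Omega$ with
\[
|\{w\ne\tilde w\}|\le C\rho^{-2}\|\nabla_{x,t}w\|_{L^2(\Omega)}^2 .
\]
One obtains $\tilde w$ by reflecting in time, restricting $w$ to a sublevel set of the maximal function of $|\nabla_{x,t}w|$, and extending by McShane's formula. This construction preserves periodicity, and $C$ does not depend on $\tau$.

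Fix $\rho$ so that $\rho\,\mathrm{Lip}(\bar y(\cdot,t)^{-1})\le\frac12$ for all $t$, and put $z=w-\tilde w$. Then $|\{z\ne0\}|\lesssim X$, and $\nabla_{x,t}z=0$ a.e.\ on $\{z=0\}$. Consequently $\|\nabla_{x,t}z\|_2^2\lesssim X$. Since $X$ is small, $z$ vanishes on at least half of $\Omega$, and so $\|z\|_{H^1}^2\lesssim X$. H\"older's inequality on $\{z\neq0\}$ gives $\|z\|_{W^{1,1}}\lesssim X$. Taking traces,
\begin{equation}\label{trace}
\|z(t)\|_1+\|z(t)\|_2^2\lesssim X\qquad(0\le t\le\tau).
\end{equation}
Set $G=Q_\tau\cap N\cap\{z=0\}$. Then $|B|\lesssim X$, and \eqref{bad} follows from $E+|v|^2\lesssim1+J$.

\textbf{Step 2.} By the choice of $\rho$, the maps $\tilde y(\cdot,t)=\bar y(\cdot,t)+\tilde w(\cdot,t)$ are uniformly bi-Lipschitz homeomorphisms of $\R^3$. Define $u$ by
\[
u(\tilde y(x,t),t)=\bv(x,t).
\]
This field is $A\mathbb Z^3$-periodic and Lipschitz in space and time, with a uniform constant. The function $\phi=u(y,t)$ satisfies $|\phi-\bv|\lesssim|z|$.

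Let $u_j$ be mollifications of $u$, and let $\phi_j=u_j(y,t)$. Then $\phi_j\to\phi$ uniformly, and $|\nabla_{x,t}\phi_j|\lesssim1+|v|+|F|$. Hence $\phi_j\rightharpoonup\phi$ in $H^1(Q_\tau)$, and $\nabla\phi_j$ converges weakly-$*$ in $L^\infty(G)$. On $G$ we have $\phi=\bv$, and therefore $\nabla_{x,t}\phi=\nabla_{x,t}\bv$ a.e. Also $\Sigma+Z\in L^1(G)$, because $F^{-1}$ is bounded on $N$.

Now take $\varphi=u_j$ in \eqref{mom}. The integral over $G$ tends to
\[
\iint_Gv\cdot\del_t\bv-(\Sigma+Z):\nabla\bv .
\]
On $B$ the integrand is $\lesssim|v|^2+E+(E\sigma_v)^{1/2}$, by (H3) and \eqref{CS}. Its integral is thus $\lesssim X+X^{1/2}\cS_B^{1/2}$. Likewise $\iint_B|v\cdot\del_t\bv|\lesssim X$. Finally, for $t=0$ and $t=\tau$, \eqref{trace} gives
\[
\int|v||\phi-\bv|\,dx\lesssim X+\cJ(t)^{1/2}X^{1/2}.
\]
These estimates prove \eqref{mom2}.
\end{proof}

\begin{proposition}\label{rei}
Let $V=Z:\nabla\bv-\Theta\sigma_v$ and $W=k\KK\nabla\log\theta\cdot\nabla\Theta-\Theta\sigma_h$. For a.e.\ $\tau$,
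\begin{equation}\label{REI}
\int H_\Theta(\tau)\,dx+c\,\cS_B\le\iint_GV+\iint_{Q_\tau}W+CX^{1/2}(\Xi+\omega).
\end{equation}
\end{proposition}

\begin{proof}
Write
\[
H_\Theta=(\tfrac12|v|^2+e)-(\tfrac12|\bv|^2+\bar e)-\bv\cdot(v-\bv)-\bS:\nabla w-\Theta(\eta-\bn).
\]
From \eqref{lim} we have
\begin{align*}
\Big[\int|\bv|^2\Big]_0^\tau&=\iint_{Q_\tau}\bv\cdot\del_t\bv-\bS:\nabla\bv,\qquad
\Big[\int\Theta\bn\Big]_0^\tau=\iint_{Q_\tau}\bn\,\del_t\Theta,\\
\Big[\int\bS:\nabla w\Big]_0^\tau&=\iint_{Q_\tau}\del_t\bS:\nabla w-\del_t\bv\cdot(v-\bv).
\end{align*}
The last identity is justified by mollifying $w$ in $x$. If $k>0$, then $\Theta$ is admissible in \eqref{ent}. If $k=0$, we obtain \eqref{ent} for $\Theta=\bt$ by testing with $P_\kappa\bt$ and letting $\kappa\to0$.

Combine these relations with \eqref{en} and \eqref{mom2}. The terms $\del_t\bv\cdot(v-\bv)$ cancel, and we find
\begin{align*}
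\Big[\int H_\Theta\Big]_0^\tau+\iint_B\Theta\sigma_v\le{}&\iint_G(V+\Pi)+\iint_{Q_\tau}\big(W+(\eta-\bn)\,\del_t(\bt-\Theta)\big)\\
&+C\iint_BE+CX^{1/2}\big(\Xi+\cS_B^{1/2}\big),
\end{align*}
where
\[
\Pi=(\Sigma-\bS):\del_t\bF-\del_t\bS:\nabla w-(\eta-\bn)\,\del_t\bt .
\]
Expand $\Pi$ about $(\bF,\bt)$. By the symmetry of the Hessian of $\psi$, its linear part is
\[
(\theta-\bt)\big(\bar\psi_{F\theta}:\del_t\bF+\bar\psi_{\theta\theta}\,\del_t\bt\big)=-(\theta-\bt)\,\del_t\bn=0 .
\]
Hence $|\Pi|\lesssim J$ on $G$. Since $|\eta-\bn|\lesssim J^{1/2}+J$, the term containing $\del_t(\bt-\Theta)$ is $\lesssim\omega X^{1/2}+X$. We conclude by \eqref{bad}, by \eqref{Hup} at $t=0$, and by Young's inequality for $X^{1/2}\cS_B^{1/2}$.
\end{proof}

\section{Convergence to shock-free solutions of adiabatic thermoelasticity}\label{sec4}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)} in the material or the spatial setting. Let $(\bar y,\bt)$ be a shock-free solution on $[0,T]$ that satisfies {\rm(P)}. There is a constant $C$ such that, for all $\mu,k\in[0,1]$, every weak solution of \eqref{sys} satisfies
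\begin{equation}\label{basic}
\cJ_*\le C\big(\cJ_0+\mu+\omega(k)\big).
\end{equation}
If in addition {\rm(H5)} holds and $\del_t^2\bF\in L^2(Q_T)$, then
\begin{equation}\label{sharp}
\cJ_*\le C\big(\cJ_0+\mu^2+\omega(k)^2\big).
\end{equation}
\end{theorem}

Since $\omega(k)\to0$ as $k\to0$, convergence requires no spatial regularity of $(\bF,\bt)$ and no relation between $\mu$ and $k$.

\begin{proof}
\textbf{Step 1.} By \eqref{CS} and Young's inequality, $V\lesssim\mu$ on $G$. Similarly, using \eqref{Theta},
\[
W\lesssim kE|\nabla\Theta|^2\lesssim k|\nabla\Theta|^2+J,\qquad
k\iint|\nabla\Theta|^2=-k\iint\Theta\Delta\Theta\lesssim\omega .
\]
Propositions \ref{garding} and \ref{rei} then give $\cJ(\tau)\lesssim X(\tau)+\mu+\omega$. Gronwall's lemma yields \eqref{basic}.

From now on assume (H5) and $\del_t^2\bF\in L^2$. Step 2 is needed only if $\mu>0$, and Step 3 only if $k>0$.

\textbf{Step 2.} We estimate the viscous term. Write $\Gamma=\Gamma(F)$ and $\bar\Gamma=\Gamma(\bF)$, and put
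\[
a=\del_t(\Gamma-\bar\Gamma),\qquad S=\DD(\bF,\bt)\,\del_t\bar\Gamma,\qquad \varrho=|\nabla w|+|\theta-\bt|+|\Theta-\bt| .
\]
Then
\[
V=\mu\,\DD(a+\del_t\bar\Gamma):\Big(-\frac\Theta\theta a+b\Big),\qquad
b=\Gamma'(F)\del_t\bF-\frac\Theta\theta\,\del_t\bar\Gamma .
\]
On $G$ we have $\DD\ge c$ and $|b|+|\frac\Theta\theta\DD\,\del_t\bar\Gamma-S|\lesssim\varrho\lesssim1$. Therefore
\[
V\le-c\mu|a|^2+C\mu\varrho(1+|a|)-\mu S:a\le C\mu\varrho-\mu S:a\qquad\text{on }G .
\]

Let $\chi$ be a smooth map with $\chi(\xi)=\xi$ for $|\xi|\le r_1$ and $\chi(\xi)=0$ for $|\xi|\ge2r_1$. Set $\gamma=\chi(\Gamma-\bar\Gamma)$. By the choice of $r_1$ and by (H5),
\begin{equation}\label{gamma}
|\gamma|\lesssim J^{1/2},\qquad \del_t\gamma=a\ \text{ on }N,\qquad |\del_t\gamma|\lesssim1+(E\sigma_v/\mu)^{1/2}.
\end{equation}
The tensor $S$ is bounded and $\del_tS\in L^2(Q_T)$. Integrating by parts in time,
\[
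-\iint_GS:a=\iint_BS:\del_t\gamma-\Big[\int S:\gamma\Big]_0^\tau+\iint_{Q_\tau}\del_tS:\gamma .
\]
With \eqref{bad} and \eqref{gamma}, this gives
\begin{equation}\label{Vest}
\iint_GV\le C\big(\mu(\Xi+\omega)+X+X^{1/2}\cS_B^{1/2}\big).
\end{equation}

\textbf{Step 3.} We estimate the thermal term. Put
\[
\ell=\log\frac\theta\Theta,\qquad\bar\ell=\log\frac\bt\Theta,\qquad d=k\KK\nabla\ell\cdot\nabla\ell,\qquad D(\tau)=\iint_{Q_\tau}d .
\]
Then $W=-\Theta d-k\KK\nabla\Theta\cdot\nabla\ell$. Let $\ell^\flat$ be the truncation of $\ell$ at the levels $\pm\ell_0$, where the constant $\ell_0$ exceeds $|\bar\ell|$ everywhere and $|\ell|$ on $N$. By (H5),
\begin{equation}\label{ell}
|\ell^\flat-\bar\ell|\lesssim J^{1/2},\qquad k|\nabla\ell^\flat|^2\lesssim Ed,\qquad \|\bar\ell\|_{L^2(Q_T)}\lesssim\omega .
\end{equation}
Multiply $\KK$ by a nonnegative smooth cutoff that equals $1$ on $K_r$ and has compact support in $\cO\times(0,\infty)$. This gives $\tilde\KK\in C^1_c(\MM\times\R)$. Define
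\[
\mathbb A=\tilde\KK(P_k\bF,\Theta),\qquad f=k\dv(\mathbb A\nabla\Theta),\qquad
R=k\KK\nabla\Theta\cdot\nabla\ell-k\mathbb A\nabla\Theta\cdot\nabla\ell^\flat .
\]
We have $|f|\lesssim k|\nabla^2\Theta|+k|\nabla P_k(\bF,\bt)|^2$. By \eqref{GN} and \eqref{Theta}, it follows that $\|f\|_{L^2(Q_T)}\lesssim\omega$.

On $N$ we have $\nabla\ell^\flat=\nabla\ell$ and $\KK=\tilde\KK(F,\theta)$, so
\[
|R|\lesssim d^{1/2}\Big(J^{1/2}+\sqrt k\,|\nabla\Theta|\,\big|(1-P_k)(\bF,\bt)\big|\Big).
\]
Outside $N$, each term of $R$ is $\lesssim(Ed)^{1/2}\lesssim(Jd)^{1/2}$, by (H4), \eqref{Theta} and \eqref{ell}. Finally, $-\int k\mathbb A\nabla\Theta\cdot\nabla\ell^\flat=\int f\ell^\flat$. Young's inequality and \eqref{ell} now yield
\begin{equation}\label{West}
\iint_{Q_\tau}W\le-cD(\tau)+C\big(X+\omega X^{1/2}+k\|\nabla\Theta\|_\infty^2\omega^2\big)+\iint_{Q_\tau}f\bar\ell .
\end{equation}

\textbf{Step 4.} Insert \eqref{Vest} and \eqref{West} into \eqref{REI}, and absorb the term containing $\cS_B$. We obtain
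\begin{equation}\label{star}
\int H_\Theta(\tau)+cD(\tau)\le C\Big((X^{1/2}+\mu+\omega)\,\Xi+\mu\omega+k\|\nabla\Theta\|_\infty^2\omega^2\Big)+\iint_{Q_\tau}f\bar\ell .
\end{equation}
The last two terms are $\lesssim\omega^2$. Proposition \ref{garding} and Young's inequality give
\[
\cJ(\tau)+D(\tau)\lesssim X(\tau)+\mu^2+\omega^2 .
\]
By Gronwall's lemma,
\begin{equation}\label{JD}
\cJ_*+D(T)\lesssim\cJ_0+\mu^2+\omega^2,
\end{equation}
which contains \eqref{sharp}.
\end{proof}

\begin{remark}
1. For smooth limits $\omega(k)\lesssim k$. The constant in \eqref{basic} depends on $\DD,\KK$ only through (H4), so these tensors may vary with $\mu,k$. Hence \eqref{basic} contains the convergence statement of \cite[Theorem 4.1]{CGT} for motions with a common mean gradient $A$, and \eqref{sharp} squares its rate.

2. For $\mu=k=0$, the theorem gives uniqueness and stability of shock-free solutions satisfying (P) in the class of weak solutions.

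3. Hypothesis (P) was used only in Proposition \ref{garding}. Suppose instead that $|\eta|\le\delta E+C_\delta$ for all $\delta>0$, and that the G\aa rding inequality $\int H_{\bt}\ge c\cJ-C\|w\|_2^2$ holds. Then $|H_\Theta-H_{\bt}|\le\delta J+C_\delta|\Theta-\bt|^2$, so Proposition \ref{garding} and Theorems \ref{main} and \ref{lower} remain valid. Inequalities of this type are proved for quasiconvex energies in \cite{KS,GKV}.
\end{remark}

\section{Optimality of the rates of convergence}\label{sec5}

We say that a shock-free solution has \emph{exact regularity} $s\in(0,2]$ if
\begin{equation}\label{order}
c\,k^{s/2}\le\|(1-P_k)\bt\|_{L^2(Q_T)}\le\omega(k)\le Ck^{s/2}\qquad(0<k\le1).
\end{equation}
For $s<2$ the upper bound holds if $\bF,\bt,\del_t\bt\in L^2(0,T;B^s_{2,\infty})$. A smooth solution with $\nabla\bt\not\equiv0$ has $s=2$. Every $s<2$ occurs for a continuous solution: in Remark \ref{examples}, take $\beta=0$ and $\bt=\mathrm{const}+\sum_{j\ge0}2^{-js}\cos(2\pi2^jx_3)$.

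Contact discontinuities have $s=\frac12$. Precisely, suppose that $\bF,\bt,\del_t\bt$ are Lipschitz on each side of a smooth closed surface in $\T$, across which $\bt$ has a nonzero jump. The upper bound in \eqref{order} follows from $\|(1-P_k)g\|_2^2\lesssim\sqrt k\,\|g\|_\infty\|g\|_{BV}$. For the lower bound, recall that $|\nabla P_k\bt|\lesssim k^{-1/2}$. Hence $|\bt-P_k\bt|\ge c$ on a set of measure at least $c\sqrt k$ adjacent to the surface.

\begin{theorem}\label{lower}
Under the hypotheses of \eqref{sharp} there is $c>0$ such that, for all $\mu,k\in[0,1]$, every weak solution of \eqref{sys} satisfies the following bounds.
\begin{itemize}
\item[(i)] If $\del_t\Gamma(\bF)\not\equiv0$, then $\cJ_*\ge c\mu^2$.
\item[(ii)] If $\nabla\bt\not\equiv0$, then $\cJ_*\ge ck^2$.
\item[(iii)] Suppose that the limit has exact regularity $s\in(0,2)$, and that $(\bF,\bt)$ is continuous if $s\ge1$. Then $\cJ_*\ge ck^s$ whenever $\mu^2\le ck^s$.
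\end{itemize}
Consequently, if $\cJ_0=0$, $\del_t\Gamma(\bF)\not\equiv0$, and the limit is as in {\rm(iii)} or has exact regularity $s=2$, then
\[
c\,(\mu^2+k^s)\le\esssup_{0<t<T}\cJ(t)\le C(\mu^2+k^s).
\]
\end{theorem}

\begin{proof}
We may assume $\cJ_*\le1$. Norms in this proof are taken over $Q_T$.

\textbf{Step 1.} Testing \eqref{ent} with the constant $1$ and using $\del_t\bn=0$, we get
\[
\iint_{Q_T}\sigma_v+\sigma_h\lesssim\cJ_*^{1/2}.
\]
For (i), let $\mu>0$ and choose $\phi\in C_c^\infty(Q_T)$ with $\iint\del_t\bar\Gamma:\phi=1$. By \eqref{gamma} and (H5), we have $|\del_t(\bar\Gamma+\gamma)|\lesssim(E\sigma_v/\mu)^{1/2}+\mathbf 1_{N^c}$. Thus
\[
1=\iint\del_t(\bar\Gamma+\gamma):\phi+\gamma:\del_t\phi\lesssim\big(\cJ_*^{1/2}/\mu\big)^{1/2}+\cJ_*^{1/2},
\]
which gives (i).

For (ii), let $k>0$ and choose a smooth field $\phi$ with $\iint\log\bt\,\dv\phi=1$. Let $l$ be the truncation of $\log\theta$ to $[\log\theta_-,\log\theta_+]$. Then $|l-\log\bt|\lesssim J^{1/2}$ and $|\nabla l|\lesssim(E\sigma_h/k)^{1/2}$. An integration by parts gives $1\lesssim(\cJ_*^{1/2}/k)^{1/2}+\cJ_*^{1/2}$, and (ii) follows.

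\textbf{Step 2.} By (ii), it suffices to prove (iii) for small $k>0$. Suppose that
\[
\cJ_*\le\varepsilon k^s,\qquad\mu^2\le\varepsilon k^s,\qquad\varepsilon\le1 .
\]
We derive a contradiction for small $\varepsilon$ and $k$. By \eqref{JD}, $D:=D(T)\lesssim k^s$. Put
\[
\bar g=\bt-\Theta=\Theta(\exp\bar\ell-1),\qquad g=\Theta(\exp\ell^\flat-1).
\]
The function $g$ is bounded. From \eqref{ell} we have $\|g-\bar g\|_2^2\lesssim\cJ_*$, $\|\ell^\flat\|_2^2\lesssim k^s$, and
\[
\sqrt k\,|\nabla g|\lesssim\big(\sqrt k\,|\nabla\Theta||\ell^\flat|+d^{1/2}\big)+(Jd)^{1/2}.
\]
For $\delta\in(0,1)$, \eqref{split} therefore gives
\[
\|(1-P_{\delta k})g\|_2^2\lesssim\delta\big(D+k^{1+s}\|\nabla\Theta\|_\infty^2\big)+(\delta\cJ_*D)^{1/2}.
\]
Also $\|(1-P_{\delta k})\Theta\|_2\le\delta k\|\Delta\Theta\|_2\lesssim\delta k^{s/2}$. Apply $1-P_{\delta k}$ to $\bt=\Theta+g+(\bar g-g)$, use the lower bound in \eqref{order}, and divide by $k^s$:
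\begin{equation}\label{delta}
\delta^s\lesssim\delta^2+\varepsilon+\delta\big(k^{-s}D+k\|\nabla\Theta\|_\infty^2\big).
\end{equation}
The last bracket is bounded. If $s<1$, we reach a contradiction by choosing first $\delta$ and then $\varepsilon$ small.

\textbf{Step 3.} Now let $1\le s<2$ and let $(\bF,\bt)$ be continuous. Below, $o(1)$ refers to $k\to0$ and depends only on the limit solution and the constitutive functions. Uniform continuity gives
\begin{equation}\label{cont}
\|\bar g\|_\infty+\sqrt k\,\|\nabla P_k(\bF,\bt)\|_\infty=o(1).
\end{equation}
We claim that, uniformly in $\tau$,
\begin{equation}\label{sign}
\iint_{Q_\tau}f\bar\ell\le o(1)\,k^s .
\end{equation}
Granting this, \eqref{star} and \eqref{Hup} give $D\lesssim(\sqrt\varepsilon+o(1))k^s$. Then \eqref{delta} becomes $\delta^s\lesssim\delta^2+\sqrt\varepsilon+o(1)$. This is impossible once $\delta$, and then $\varepsilon$ and $k$, are small.

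To prove \eqref{sign}, put $n(\kappa)=\|\nabla P_\kappa(\bF,\bt)\|_4^2$. By \eqref{GN} and \eqref{order}, $n(\kappa)\lesssim\kappa^{s/2-1}$. In fact $n(k)=o(1)k^{s/2-1}$. To see this, split $(\bF,\bt)$ into $P_{\kappa_0}(\bF,\bt)$ and a remainder. The first part has bounded gradient, and $k^{s/2-1}\to\infty$. The remainder is uniformly small when $\kappa_0$ is small, and we apply \eqref{GN} to it.

It follows that $f-k\mathbb A:\nabla^2\Theta$ is $o(1)k^{s/2}$ in $L^2$. By \eqref{cont}, so is $\bar\ell-\bar g/\Theta$. Put $\mathbb B=\mathbb A/\Theta\ge0$ and $\vartheta_\kappa=P_\kappa\bt$. Since $\bar g=-\int_0^k\Delta\vartheta_\kappa\,d\kappa$,
\begin{equation}\label{fl}
\iint_{Q_\tau}f\bar\ell=-k\int_0^k\iint_{Q_\tau}(\mathbb B:\nabla^2\vartheta_k)\,\Delta\vartheta_\kappa\;d\kappa+o(1)k^s .
\end{equation}
We use the identity
\[
\del_{\alpha\beta}u\,\del_{jj}u'-\del_{\alpha j}u\,\del_{\beta j}u'
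=\del_j(\del_{\alpha\beta}u\,\del_ju')-\del_\beta(\del_{\alpha j}u\,\del_ju')
\]
to replace the inner integral by $\iint\mathbb B_{\alpha\beta}\,\del_{\alpha j}\vartheta_k\,\del_{\beta j}\vartheta_\kappa$. Since $|\nabla\mathbb B|\lesssim|\nabla P_k(\bF,\bt)|$ and $\kappa\le k$, the error is
\[
\lesssim n(k)^{1/2}n(\kappa)^{1/2}\|\nabla^2\vartheta_k\|_2\le o(1)(k\kappa)^{s/2-1}.
\]
Next let $m=(k+\kappa)/2$. Write $\vartheta_k=P_{k-m}\vartheta_m$ and move $P_{k-m}$ onto the other factors. Because $P_{k-m}\vartheta_\kappa=\vartheta_m$, we arrive at
\[
\iint\mathbb B_{\alpha\beta}\,\del_{\alpha j}\vartheta_m\,\del_{\beta j}\vartheta_m\ge0 .
\]
By Lemma \ref{A3} and \eqref{cont}, the commutator error is
\[
\lesssim\sqrt k\,\|\nabla\mathbb B\|_\infty\|\nabla^2\vartheta_m\|_2\|\nabla^2\vartheta_\kappa\|_2\le o(1)(k\kappa)^{s/2-1}.
\]
As $k\int_0^k(k\kappa)^{s/2-1}d\kappa=2k^s/s$, \eqref{fl} gives \eqref{sign}. This proves (iii).

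For the final assertion, the upper bound is \eqref{sharp}. If $s=2$, the lower bound follows from (i) and (ii). If $s<2$, use (i) and (iii) when $\mu^2\le ck^s$, and (i) alone otherwise.
\end{proof}

\section{Failure of stability without the structural hypotheses}\label{sec6}

Both examples are in the material setting, with $A=0$ and $M=(\cof,\det)$. In both, the estimates of Theorem \ref{main} fail already for $\mu=k=0$. The first is an interfacial instability of the kind described by Biot \cite{Biot}. It shows that polyconvexity alone does not suffice for large jumps, and that (P) can locate the exact threshold.

\begin{proposition}
For each $b>0$ there are a strongly polyconvex $\psi$ satisfying {\rm(H1)--(H3)} and a contact discontinuity at rest, across which $\lambda_0$ jumps by $b$, with the following properties. If $b<2$, then {\rm(P)} holds. If $b>2$, then for no $T>0$ and no $C$ does $\cJ_*\le C\cJ_0$ hold for all weak solutions.
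\end{proposition}

\begin{proof}
Let $m(F)=F_{11}F_{22}-F_{12}F_{21}=(\cof F)_{33}$, so that $|m|\le|F|^2/2$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(m)=m$ for $|m|\le2$. Choose a smooth monotone $a(\theta)$ equal to $b/2$ for $\theta\le\frac32$ and to $-b/2$ for $\theta\ge\frac52$. Put
\[
\psi=\tfrac12|F|^2+R(|F|^2-1)_+^4+a(\theta)\chi(m(F))-R\,\theta\log\theta .
\]
For large $R$, (H1)--(H3) hold with $E\asymp1+|F|^8+\theta+|\log\theta|$. The Hessian of $\chi(m(F))-m(F)$ is supported in $\{|F|\ge2\}$ and is $O(|F|^2)$. Hence, for large $R$,
\[
R(|F|^2-1)_+^4+a(\theta)\big(\chi(m(F))-m(F)\big)
\]
is convex in $F$. It vanishes near $0$, so it is also nonnegative. Thus $\psi$ is strongly polyconvex, with multiplier $a(\theta)$ for the minor $m$.

Take $\bar y=0$, with $\bt=1$ for $-\frac12<x_2<0$ and $\bt=3$ for $0<x_2<\frac12$. With $\lambda=0$ we have $\Psi\ge(\frac12-\frac b4)|F|^2$. This is (P) when $b<2$.

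Let $b>2$. Consider $\theta=\bt$ and $y=(y_1,y_2,0)(x_1,x_2,t)$ with $|F|\le1$. Then $\eta=\bn$ and $\Sigma=F+a(\bt)m'(F)$. For $u=y_1+iy_2$, the momentum equation is exactly
\[
\del_t^2u=\Delta u-ib(\delta_0-\delta_{1/2})(x_2)\,\del_1u .
\]
Let $n\in2\pi\mathbb N$. The function $u=\varepsilon\exp(\sigma t+inx_1)f(x_2)$ is a solution if $f\in H^1(\R/\mathbb Z)$ attains
\[
\sigma^2=\max_{\|f\|_2=1}\Big\{nb\big(f(0)^2-f(\tfrac12)^2\big)-\|f'\|_2^2-n^2\Big\}.
\]
A maximizer exists by compactness, and it is Lipschitz by its Euler--Lagrange equation. The trial function $\exp(-nb|x_2|/2)$ shows that $\sigma^2\ge n^2(b^2/4-1-o(1))$ as $n\to\infty$.

For small $\varepsilon$ we have $|F|\le1$ on $[0,T]$. We thus obtain shock-free solutions, which are in particular weak solutions. They satisfy $\cJ(t)\ge c\exp(2\sigma t)\cJ_0>0$ with $c$ independent of $n$, and $\sigma\to\infty$ as $n\to\infty$.
\end{proof}

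\begin{proposition}
There are a free energy satisfying {\rm(H1), (H2)}, a smooth solution satisfying {\rm(P)}, and a sequence of weak solutions with $\cJ_0\to0$ but $\cJ_*\not\to0$. Hypothesis {\rm(H3)} fails only by a factor that grows arbitrarily slowly as $\eta\to\infty$.
\end{proposition}

\begin{proof}
Let $a$ be smooth and convex, with $a(\eta)=1$ for $\eta\le1$ and $a(\eta)\exp(-\eta)\to\infty$ as $\eta\to\infty$. This divergence may be as slow as we wish. Define
\[
e(F,\eta)=\tfrac12a(\eta)|F|^2+|\cof F|^2+(\det F)^2+\exp\eta,\qquad\psi(F,\theta)=\min_\eta(e-\theta\eta).
\]
Then (H1) and (H2) hold, and
\[
|\Sigma|\lesssim E\big(1+(a(\eta)\exp(-\eta_+))^{1/2}\big).
\]
Take $\bar y=(\bar u,0,0)$ with $\bar u=\sin(2\pi x_1)\sin(2\pi t)$, and $\bn=0$, $\bt=1$. This is a smooth solution, and (P) holds with $\lambda=0$.

Choose $h_n$ with $h_n\exp n\to0$ and $h_na(n)\to\infty$. Let $\eta_n=n$ in the layer $\{0<x_2<h_n\}$ and $\eta_n=0$ elsewhere. Let $u_n$ be the finite energy solution of
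\[
\del_t^2u_n=\dv(a(\eta_n)\nabla u_n)
\]
with the initial data of $\bar u$. Since $\nabla(u_n,0,0)$ has rank at most one, the motion $(u_n,0,0)$ with entropy $\eta_n$ is a weak solution. It has $\cJ_0\lesssim h_n\exp n\to0$.

Fix $t$, and let $m_n(x_1)$ be the average of $u_n(t)$ over $0<x_2<h_n$ and $0<x_3<1$. Conservation of energy gives
\[
\|m_n'\|_2^2\lesssim\frac1{h_na(n)}\to0 .
\]
Suppose that $\cJ(t)\to0$ along a subsequence. Then $u_n(t)\to\bar u(t)$ in $H^1$, and the trace inequality gives $m_n\to\bar u(t)$ in $L^2$. So $\bar u(t)$ is constant. Hence $\liminf_n\cJ(t)>0$ whenever $\sin(2\pi t)\ne0$, and Fatou's lemma completes the proof.
\end{proof}

\appendix
\section{Pointwise bounds and estimates for the heat semigroup}\label{app}

In the first two lemmas $(\bF,\bt)\in K$, $\bv$ is bounded, and $\Theta\in[\theta_-,\theta_+]$.

\begin{lemma}\label{A1}
Assume {\rm(H1), (H2)}. Then $e-\Theta\eta\ge cE-C$ and $|e|+|\eta|\lesssim E$. On $N$ we have $J\asymp|v-\bv|^2+|F-\bF|^2+|\theta-\bt|^2$, and outside $N$ we have $J\asymp|v-\bv|^2+E$. Moreover,
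\begin{gather*}
E+|v|^2\lesssim1+J,\qquad|\eta-\bn|\lesssim J^{1/2}+J,\\
|F-\bF|^2+|\det(F-\bF)|+|M(F|\bF)|+|H_{\bt}|\lesssim J .
\end{gather*}
\end{lemma}

\begin{proof}
By concavity, $e-\theta_i\eta\ge\psi(F,\theta_i)\ge-C$ for $\theta_1=\frac12\min\{1,\theta_-\}$ and $\theta_2=2\max\{1,\theta_+\}$. Comparing with $E=e-\eta+\mathrm{const}$, we get
\[
(\theta_2-1)\eta\le E+C,\qquad-(1-\theta_1)\eta\le E+C .
\]
Hence $|e|+|\eta|\lesssim E$. Each $\Theta$ is a convex combination of $1$ and one of the $\theta_i$, with the weight of $1$ bounded below. This gives $e-\Theta\eta\ge cE-C$.

The two descriptions of $J$ follow from \eqref{defJ}, since $E$ is bounded on $K_r$. The remaining bounds follow from Taylor's formula on $N$, and from (H2) and $|e|+|\eta|\lesssim E$ outside $N$.
\end{proof}

\begin{lemma}\label{A2}
Assume {\rm(H1), (H2)}, and let \eqref{P} hold with a bounded, not necessarily continuous, multiplier $\lambda$. Then
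\[
I_\Theta:=H_\Theta-\lambda\cdot M(F|\bF)\ge cJ-C|\Theta-\bt|^2 .
\]
In particular $I_{\bt}\asymp J$.
\end{lemma}

In the setting of \cite{CGT} and with $\lambda=\lambda_0$, the quantity $I_{\bt}$ is the relative entropy denoted there by $I$.

\begin{proof}
We have $I_\Theta=\frac12|v-\bv|^2+e-\Theta\eta+O(1+|F|+|M(F)|)$. By Lemma \ref{A1} and (H2), there is a constant $E_1$ such that $I_\Theta\ge\frac12|v-\bv|^2+cE\ge cJ$ wherever $E\ge E_1$.

Where $E\le E_1$, we use the decomposition
\[
I_{\bt}=\tfrac12|v-\bv|^2+\Psi+\int_{\bt}^\theta(\vartheta-\bt)\,\eta_\theta(F,\vartheta)\,d\vartheta .
\]
The last term is nonnegative. It is at least $c\min\{1,|\theta-\bt|^2\}$ when $|F-\bF|\le r/2$, because $\eta_\theta\ge c$ on $K_r$. Together with \eqref{P}, this gives $I_{\bt}\ge cJ$. In this region $\eta$ is bounded, so $|\eta-\bn|\lesssim J^{1/2}$. Since $I_\Theta=I_{\bt}-(\Theta-\bt)(\eta-\bn)$, Young's inequality completes the proof.
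\end{proof}

\begin{lemma}\label{A3}
For functions on $\T$ and $\kappa>0$,
\begin{gather*}
\sqrt\kappa\,\|\nabla P_\kappa g\|_\infty\lesssim\|g\|_\infty,\qquad
\kappa\|\nabla^2P_\kappa g\|_2\le\|(1-P_\kappa)g\|_2\le\kappa\|\Delta g\|_2,\\
\|P_\kappa(bg)-bP_\kappa g\|_2\lesssim\sqrt\kappa\,\|\nabla b\|_\infty\|g\|_2,
\end{gather*}
and
\begin{equation}\label{GN}
\|\nabla g\|_4^2\lesssim\|g\|_\infty\|\nabla^2g\|_2 .
\end{equation}
If $g\in W^{1,1}\cap L^\infty$ and $|\nabla g|\le g_1+g_2$ with $g_1,g_2\ge0$, then
\begin{equation}\label{split}
\|(1-P_\kappa)g\|_2^2\lesssim\kappa\|g_1\|_2^2+\sqrt\kappa\,\|g\|_\infty\|g_2\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The gradient bound and the commutator bound follow from the Gaussian kernel. The two-sided $L^2$ bound follows from Plancherel's theorem and $x\exp(-x)\le1-\exp(-x)\le x$. Inequality \eqref{GN} follows by integrating by parts in $\int|\nabla g|^2\nabla g\cdot\nabla g$.

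For \eqref{split}, let $g_i^h(x)$ be the average of $g_i$ over the segment $[x,x+h]$. Then $|g(x+h)-g(x)|\le2|h|\max\{g_1^h,g_2^h\}$ for a.e.\ $x$. Hence
\[
|g(x+h)-g(x)|^2\le4|h|^2(g_1^h)^2+4|h|\,\|g\|_\infty\,g_2^h .
\]
Integrate in $x$, average over $h$ against the Gaussian kernel, and apply Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{Ball} J. M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.

\bibitem{Biot} M. A. Biot, Interfacial instability in finite elasticity under initial stress, \emph{Proc. Roy. Soc. London Ser. A} 273 (1963).

\bibitem{CSW} G.-Q. Chen, P. Secchi and T. Wang, Stability of multidimensional thermoelastic contact discontinuities, \emph{Arch. Ration. Mech. Anal.} 237 (2020); arXiv:1912.13343.

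\bibitem{CGT} C. Christoforou, M. Galanopoulou and A. E. Tzavaras, A symmetrizable extension of polyconvex thermoelasticity and applications to zero-viscosity limits and weak-strong uniqueness, \emph{Comm. Partial Differential Equations} 43 (2018); arXiv:1711.01582.

\bibitem{CGT19} C. Christoforou, M. Galanopoulou and A. E. Tzavaras, Measure-valued solutions for the equations of polyconvex adiabatic thermoelasticity, \emph{Discrete Contin. Dyn. Syst.} 39 (2019); arXiv:1808.08382.

\bibitem{CT} C. Christoforou and A. E. Tzavaras, Relative entropy for hyperbolic-parabolic systems and application to the constitutive theory of thermoviscoelasticity, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 1--52.

\bibitem{Daf79} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{Daf86} C. M. Dafermos, Quasilinear hyperbolic systems with involutions, \emph{Arch. Rational Mech. Anal.} 94 (1986), 373--389.

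\bibitem{DST} S. Demoulini, D. M. A. Stuart and A. E. Tzavaras, A variational approximation scheme for three-dimensional elastodynamics with polyconvex energy, \emph{Arch. Ration. Mech. Anal.} 157 (2001), 325--344.

\bibitem{DiP} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FLV} C. Faile, I. Lacroix-Violet and A. F. Vasseur, Uniqueness and stability of entropy waves among vanishing dissipation limits from the Navier--Stokes--Fourier system, arXiv:2610.14383.

\bibitem{FN} E. Feireisl and A. Novotn\'y, Weak-strong uniqueness property for the full Navier--Stokes--Fourier system, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.

\bibitem{GKV} M. Galanopoulou, A. Vikelis and K. Koumatos, Weak-strong uniqueness for measure-valued solutions to the equations of quasiconvex adiabatic thermoelasticity, \emph{Comm. Partial Differential Equations} 47 (2022); arXiv:2109.15151.

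\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, Uniqueness of a planar contact discontinuity for 3D compressible Euler system in a class of zero dissipation limits from Navier--Stokes--Fourier system, \emph{Comm. Math. Phys.} 384 (2021); arXiv:2002.06412.

\bibitem{KS} K. Koumatos and S. Spirito, Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions, \emph{Comm. Pure Appl. Math.} 72 (2019); arXiv:1707.08368.

\bibitem{LT} C. Lattanzio and A. E. Tzavaras, Structural properties of stress relaxation and convergence from viscoelasticity to polyconvex elastodynamics, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 449--492.

\bibitem{MQY} S. M\"uller, T. Qi and B. S. Yan, On a new class of elastic deformations not allowing for cavitation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 217--243.

\bibitem{Qin} T. Qin, Symmetrizing nonlinear elastodynamic system, \emph{J. Elasticity} 50 (1998), 245--252.

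\bibitem{SV} D. Serre and A. F. Vasseur, About the relative entropy method for hyperbolic systems of conservation laws, \emph{Contemp. Math.} 658 (2016).

\bibitem{VW} A. Vasseur and Y. Wang, The inviscid limit to a contact discontinuity for the compressible Navier--Stokes--Fourier system using the relative entropy method, \emph{SIAM J. Math. Anal.} 47 (2015); arXiv:1505.07694.

\end{thebibliography}

\end{document}
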